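\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ol}{\overline}
\newcommand{\MB}{M_{\rm B}(X_0)}
\newcommand{\RH}{{\rm RH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Borel's lemma and cohomological support loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent The purpose of this note is to give a short proof of the theorem of Budur--Wang on the cohomology of rank one local systems over quasi-compact K\"ahler manifolds. We deduce it from the linear independence of exponentials of meromorphic functions, which in turn follows from Cramer's rule.
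\smallskip

Let $X$ be a connected compact K\"ahler manifold, let $D$ be a simple normal crossing divisor on $X$, and put $X_0:=X\setminus D$. The rank one local systems on $X_0$ form an algebraic group $\MB$. For integers $p$ and $k$ we consider
\[
\Sigma^p_k:=\{\tau\in \MB \mid \dim H^p(X_0,\tau)\geq k\}.
\]

\begin{thm}[\cite{BW20}]\label{main}
In this setting, the following hold.
\begin{enumerate}
\item[\rm (1)] The set $\Sigma^p_k$ is a finite union of translates of subtori of $\MB$.
\item[\rm (2)] Let $\gamma:(\CC,0)\to \MB$ be a holomorphic germ with values in $\Sigma^p_k$, and put $\tau:=\gamma(0)$, $\dot\alpha:=\gamma'(0)$. Then $\dim H^p(X_0,\tau+t\dot\alpha)\geq k$ for every $t\in\CC$.
\end{enumerate}
\end{thm}

\noindent Statements of this kind go back to Green--Lazarsfeld \cite{GL91}. Special cases of Theorem~\ref{main} were obtained in \cite{Sim93, Ara97, BW15}, and we know of two proofs in general.

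The one of Budur--Wang \cite{BW20} classifies the ``Betti--de Rham sets'' of a $1$-Hodge structure, in three stages. Pure weight two is a case of the Ax--Lindemann theorem \cite{Ax71}. Pure weight one is obtained by adapting Simpson's theorem \cite[Theorem 3.1(c)]{Sim93}. The mixed case is derived from these two by passing to sub- and quotient Hodge structures, followed by an induction. The proof of Cao--Deng--Hacon--P\u{a}un \cite[\S\S 6--11]{CDHP}, surveyed in \cite{Cao26}, is analytic. It builds an $L^2$ Hodge theory for harmonic metrics on $X_0$, and then a $\partial\dbar$-lemma for twisted currents.
\smallskip

The argument given here has two steps.
\begin{itemize}
\item Near any of its points, $\Sigma^p_k$ is identified with an analytic subset $S$ of a \emph{compact} manifold $\ol M$, on which the monomial functions of $\MB$ become, locally, exponentials of meromorphic functions.
\item On a component of $S$, such exponentials are linearly independent unless two of them are proportional. Indeed, differentiating a shortest relation shows that the ratios of its terms are holomorphic everywhere, hence constant. So the components of $\Sigma^p_k$ are defined by binomials.
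\end{itemize}

\noindent The first step is not new. The manifold $\ol M$ and the extension of the jumping locus to it are due to Budur--Wang \cite{BW20}, and the $\lambda$-connections we use to reprove this are due to Deligne and Simpson \cite{Sim97}. The simplification is the second step, which replaces all three stages of the classification in \cite{BW20} by a single lemma. It does not distinguish between weights, and it uses neither Simpson's theorem nor Ax's. The only result we quote beyond textbook material is Deligne's theorem on logarithmic connections (Theorem \ref{deligne}), on which both earlier proofs also rest.

The lemma is a variant of Borel's theorem on sums of exponentials \cite{Bor97}, and its proof is the classical Wronskian argument, cf.\ \cite{Nev29}. The idea of playing the essential singularities of the Riemann--Hilbert map against algebraicity is Simpson's \cite{Sim93}. For $X$ projective and $D=0$, his theorem was reproved by Oswal \cite{Osw24} using o-minimality, and by Pila--Tsimerman \cite{PT26} using an Ax--Schanuel theorem for commutative algebraic groups. In that case our Proposition \ref{closure} is contained in \cite[Theorem 1.3]{PT26}, and for $b_1(X)=0$ it is the Ax--Lindemann theorem. Finally, the analytic results of \cite{CDHP} have other uses, and they are not recovered here.

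\tableofcontents

\section*{Notations and conventions}

\begin{itemize}
\item The irreducible components of $D$ are denoted by $D_i$, and $n:=\dim X$. We fix $p,k$ and write $\Sigma:=\Sigma^p_k$. Analytic subsets are always closed.

\item We put $\Gamma:=H_1(X_0,\Z)$, so that $\MB=\Hom(\Gamma,\CC^\star)$. The regular functions on $\MB$ are the linear combinations of the \emph{monomials} $\chi_c:\tau\mapsto\tau(c)$, $c\in\Gamma$. A \emph{subtorus} is a subgroup $\Hom(\Gamma/N,\CC^\star)$ with $\Gamma/N$ torsion free.

\item For $\tau\in\MB$ and $\alpha\in H^1(X_0,\CC)$, we denote by $\tau+\alpha$ the character
\[
c\longmapsto \tau(c)\exp\Big(-\int_c\alpha\Big).
\]
It is the monodromy obtained by adding a closed form representing $\alpha$ to a flat connection with monodromy $\tau$. The map $\alpha\mapsto\tau+\alpha$ is a local biholomorphism, and we use it to identify the tangent space at $\tau$ with $H^1(X_0,\CC)$.

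\item For a complex $(V^\bullet,d)$ of finite dimensional spaces, $\dim H^p\geq k$ means that
\begin{equation}\label{minors}
\rk (d^{p-1}\oplus d^p)\leq \dim V^p-k,
\end{equation}
which is expressed by the vanishing of minors. As $X_0$ has the homotopy type of a finite CW complex, this applies to its twisted cellular cochains and shows that $\Sigma$ is Zariski closed in $\MB$.
\end{itemize}

\section{Families of logarithmic connections}\label{s-families}

Throughout this section we fix a point $\tau\in\MB$.

\subsection{Preliminaries}
We will use the following result, cf.\ \cite[II, 5.4 and 6.10]{Del70}.

\begin{thm}[Deligne]\label{deligne}
Every local system on $X_0$ is the sheaf of flat sections of a holomorphic vector bundle $L$ on $X$ with a flat connection $\nabla:L\to\Omega^1_X(\log D)\otimes L$, such that no eigenvalue of a residue $\Res_{D_i}\nabla$ is a positive integer. For any $(L,\nabla)$ satisfying this condition on the residues, we have
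\[
\mathbb H^p\big(X,\Omega_X^\bullet(\log D)\otimes L\big)\simeq H^p\big(X_0,\ker\nabla|_{X_0}\big).
\]
\end{thm}

\noindent Let $F$ be the space of closed forms in $H^0(X,\Omega^1_X(\log D))$, and let $A$ be the space of antiholomorphic $1$-forms on $X$. The next fact is classical (see \cite[\S 3.2]{Del71} for much more); we recall the argument.

\begin{lemme}\label{h1}
The natural map $F\oplus A\to H^1(X_0,\CC)$ is an isomorphism.
\end{lemme}

\begin{proof}
We have the Gysin exact sequence
\[
0\to H^1(X,\CC)\to H^1(X_0,\CC)\xrightarrow{\ \Res\ }\bigoplus_i\CC\cdot D_i\xrightarrow{\ c_1\ }H^2(X,\CC),
\]
and $H^1(X,\CC)=H^0(X,\Omega^1_X)\oplus A$. The forms in $F$ with zero residues are precisely the holomorphic $1$-forms on $X$. So it is enough to show that if $\sum a_ic_1(D_i)=0$, then some $\beta\in F$ has residues $a_i$.

Let $s_i$ be the canonical section of $\mathcal O(D_i)$, measured with a smooth metric. The form $\sum a_i\dbar\partial\log|s_i|^2$ on $X_0$ extends to a smooth, exact $(1,1)$-form on $X$. By the usual $\partial\dbar$-lemma it equals $\dbar\partial\phi$ with $\phi$ smooth on $X$. We take $\beta:=\partial\big(\sum a_i\log|s_i|^2-\phi\big)$.
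\end{proof}

\subsection{A compactification}
Let $\Lambda$ be the group of harmonic $1$-forms on $X$ with periods in $2\pi\sqrt{-1}\,\Z$. We write $\ell\in\Lambda$ as $\ell'+\ell''$, with $\ell'\in H^0(X,\Omega^1_X)\subset F$ and $\ell''\in A$. By the Hodge decomposition, $\ell\mapsto\ell''$ identifies $\Lambda$ with a cocompact lattice in $A$. Therefore the action
\[
\ell\cdot\big([\lambda:\beta],\xi\big):=\big([\lambda:\beta+\lambda\ell'],\,\xi+\ell''\big)
\]
on $\mathbb P(\CC\oplus F)\times A$ is free, properly discontinuous and cocompact. Here $\mathbb P$ is the space of lines. The quotient
\[
\ol M:=\big(\mathbb P(\CC\oplus F)\times A\big)/\Lambda
\]
is thus a compact complex manifold. Its open subset $\{\lambda\neq 0\}$ is $M:=(F\oplus A)/\Lambda$, whose origin we denote by $o$. The map
\[
\RH:M\to\MB,\qquad (\beta,\xi)\longmapsto\tau+(\beta+\xi)
\]
is well defined and sends $o$ to $\tau$. By Lemma \ref{h1} it is a local biholomorphism. In homogeneous coordinates, we have
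\begin{equation}\label{monomial}
\chi_c\circ\RH=\tau(c)\exp\Big(-\frac1\lambda\int_c\beta-\int_c\xi\Big).
\end{equation}
Hence, \emph{near every point of $\ol M$, the function $\chi_c\circ\RH$ is the exponential of a meromorphic function with no poles in $M$.}

\subsection{Extension of the jumping locus}

\begin{proposition}\label{extension}
There exists an analytic subset $S\subset\ol M$ which coincides with $\RH^{-1}(\Sigma)$ in a neighborhood of $o$.
\end{proposition}

\begin{proof}
Let $(L,\nabla)$ be given by Theorem \ref{deligne} for $\tau$. Let $C^{r,s}$ be the space of smooth $(0,s)$-forms on $X$ with values in the vector bundle $\Omega^r_X(\log D)\otimes L$, and put $C^j:=\bigoplus_{r+s=j}C^{r,s}$. We extend $\nabla$ in the usual way to an operator of type $(1,0)$. For $w=(\lambda,\beta,\xi)\in\CC\times F\times A$ we define
\[
d_w:=(\lambda\nabla+\beta\wedge)+(\dbar+\xi\wedge):\ C^j\to C^{j+1}.
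\]
This is a differential operator with smooth coefficients on all of $X$. The connection $\nabla+\dbar$ is flat on $X_0$, where $\beta$ and $\xi$ are killed by both $\partial$ and $\dbar$. So $d_w^2=0$ on $X_0$, hence on $X$.

The symbol of $d_w$ at a real covector $\zeta\neq0$ is the exterior product with the element $(\lambda\zeta^{1,0},\zeta^{0,1})$ of $\Omega^1_X(\log D)\oplus\Lambda^{0,1}T^\star_X$. This element is non-zero because $\zeta^{0,1}\neq 0$. Thus $(C^\bullet,d_w)$ is an elliptic complex on the compact manifold $X$, for every $w$. We now establish three properties of the set
\[
\widehat S:=\{w \mid \dim H^p(C^\bullet,d_w)\geq k\}.
\]

\noindent $\bullet$ \emph{It is analytic.} This is a standard fact about elliptic complexes, whose proof is as follows. Replace $C^j$ by its Sobolev completion of order $2n-j$. By the Hodge theorem for elliptic complexes \cite[Chapter IV]{Wel}, the cohomology is unchanged and finite dimensional, and the $d_w$ are bounded operators with closed range. They depend affinely on $w$.

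Fix $w_0$. Let $K^j$ be a closed complement of $\ker d_{w_0}$ in $C^j$, and let $V^j$ be a complement of $d_{w_0}C^{j-1}$ in $\ker d_{w_0}$. The maps
\[
V^j\oplus K^j\oplus K^{j-1}\to C^j,\qquad (v,x,y)\longmapsto v+x+d_wy
\]
are isomorphisms for $w=w_0$. So they are isomorphisms for $w$ near $w_0$, with inverses holomorphic in $w$. Then $K^\bullet\oplus d_wK^{\bullet-1}$ is an acyclic subcomplex of $(C^\bullet,d_w)$. The quotient is the finite dimensional space $V^\bullet$, with a differential holomorphic in $w$, and we conclude by \eqref{minors}.
\smallskip

\noindent $\bullet$ \emph{It descends to $\ol M$.} For $t\in\CC^\star$, multiplication by $t^r$ on $C^{r,s}$ conjugates $d_{(\lambda,\beta,\xi)}$ into $d_{(t\lambda,t\beta,\xi)}$. For $\ell\in\Lambda$, the function $u(x):=\exp\int_{x_0}^x\ell$ is single valued, smooth and nowhere zero on $X$, and
\[
u^{-1}\circ d_{(\lambda,\beta,\xi)}\circ u=d_{(\lambda,\,\beta+\lambda\ell',\,\xi+\ell'')}.
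\]
So $\widehat S$ is invariant under both operations, and it defines an analytic subset $S\subset\ol M$.
\smallskip

\noindent $\bullet$ \emph{It agrees with $\RH^{-1}(\Sigma)$ near $o$.} The operator $\nabla+\beta$ is a flat logarithmic connection on the holomorphic bundle $(L,\dbar+\xi)$. By Dolbeault's lemma, $(C^\bullet,d_{(1,\beta,\xi)})$ computes the hypercohomology of its logarithmic de Rham complex. Its monodromy is $\tau+(\beta+\xi)$, and its residues $\Res_{D_i}\nabla+\Res_{D_i}\beta$ are not positive integers if $\beta$ is small. For such $\beta$, Theorem \ref{deligne} gives
\[
H^p\big(C^\bullet,d_{(1,\beta,\xi)}\big)\simeq H^p\big(X_0,\tau+(\beta+\xi)\big),
\]
which ends the proof.
\end{proof}

\section{A version of Borel's lemma}\label{s-borel}

Let $Y$ be a connected complex manifold, and let $Y_0\subset Y$ be the complement of a proper analytic subset. We say that a holomorphic function $f$ on $Y_0$ is an \emph{exponential} if every point of $Y$ has a neighborhood $B$ such that $f=e^g$ on $B\cap Y_0$, with $g$ meromorphic on $B$ and holomorphic on $B\cap Y_0$. The exponentials form a multiplicative group containing $\CC^\star$.

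\begin{lemme}\label{borel}
Assume that every holomorphic function on $Y$ is constant. Then pairwise non-proportional exponentials are linearly independent over $\CC$.
\end{lemme}

\begin{proof}
If not, choose a non-trivial linear relation with the least number of terms. Dividing by one of the terms and absorbing the coefficients, we obtain
\begin{equation}\label{relation}
f_1+\dots+f_m=1,\qquad m\geq1,
\end{equation}
where the $f_j$ are non-constant exponentials. By minimality, they are linearly independent. We will show that they extend holomorphically to $Y$, which is a contradiction.

Let $B\subset Y$ be a coordinate ball on which $f_j=e^{g_j}$ as above for all $j$. For each multi-index $\nu$, the function $a_{\nu j}:=(\partial^\nu f_j)/f_j$ is a polynomial in the derivatives of $g_j$, so it is meromorphic on $B$. Differentiating \eqref{relation} gives
\begin{equation}\label{system}
\sum_{j=1}^m a_{\nu j}f_j=\begin{cases}1&\text{if }\nu=0,\\ 0&\text{if }\nu\neq0.\end{cases}
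\end{equation}
Fix $y\in B\cap Y_0$. Since $Y_0$ is connected, the Taylor series of $f_1,\dots,f_m$ at $y$ are linearly independent. So there exist $\nu_1,\dots,\nu_m$ such that $\det\big(\partial^{\nu_i}f_j(y)\big)\neq0$, and then $\det(a_{\nu_ij})\not\equiv0$. Cramer's rule, applied to the corresponding $m$ equations \eqref{system}, shows that each $f_j$ is \emph{meromorphic} on $B$.

It follows that $dg_j=df_j/f_j$ has at most simple poles. If $g_j$ had a pole of order $r\geq1$ along a hypersurface, then $dg_j$ would have a pole of order $r+1$ along it. Thus $g_j$ is holomorphic on $B$, and so is $f_j=e^{g_j}$. As such balls cover $Y$, we are done.
\end{proof}

\section{Jumping loci: proof of the main result}

We keep the point $\tau$ and the notations of Section \ref{s-families}.

\begin{proposition}\label{closure}
Let $W\subset\ol M$ be an irreducible analytic subset containing $o$. Then the Zariski closure of $\RH(W\cap M)$ is a translate $\tau\cdot T$ of a subtorus $T$.
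\end{proposition}

\begin{proof}
Let $Y$ be the regular locus of the normalization of $W$. It is a connected manifold. A holomorphic function on $Y$ extends to the normalization, which is compact and connected, so it is constant. Let $\pi:Y\to\ol M$ be the natural map and put $Y_0:=\pi^{-1}(M)$. This is the complement of a proper analytic subset, and $\pi(Y_0)$ is dense in $W$. By \eqref{monomial}, the functions
\[
f_c:=\chi_c\circ\RH\circ\pi,\qquad c\in\Gamma,
\]
are exponentials on $Y_0$, and $f_{c+c'}=f_cf_{c'}$.

Let $N\subset\Gamma$ be the subgroup of those $c$ for which $f_c$ is constant. If a positive power of $f_c$ is constant then so is $f_c$, because $Y_0$ is connected. Hence $\Gamma/N$ is torsion free, and $T:=\Hom(\Gamma/N,\CC^\star)$ is a subtorus. For $c\in N$, the function $\chi_c\circ\RH$ is constant on $W\cap M$, equal to its value $\tau(c)$ at $o$. This means that
\[
\RH(W\cap M)\subset\tau\cdot T.
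\]
A regular function on $\tau\cdot T$ is a linear combination of monomials $\chi_c$ whose indices $c$ are distinct modulo $N$. The corresponding $f_c$ are pairwise non-proportional, hence linearly independent by Lemma \ref{borel}. Therefore no non-zero regular function on $\tau\cdot T$ vanishes on $\RH(W\cap M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $Z$ be one of the finitely many irreducible components of the algebraic set $\Sigma$, and choose $\tau\in Z$. Let $S\subset\ol M$ be given by Proposition \ref{extension}, and let $W_1,\dots,W_r$ be its irreducible components through $o$. By Proposition \ref{closure}, the Zariski closure of $\RH(W_i\cap M)$ is a translated subtorus $\tau\cdot T_i$.

The analytic set $\RH^{-1}(\Sigma)$ contains a neighborhood of $o$ in the irreducible analytic set $W_i\cap M$, so it contains all of $W_i\cap M$. As $\Sigma$ is Zariski closed, we obtain
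\[
\tau\cdot T_i\subset\Sigma\qquad\text{for } i=1,\dots,r.
\]
On the other hand, $\RH$ is a local biholomorphism, so the sets $\RH(W_i\cap M)$ cover a Euclidean neighborhood of $\tau$ in $Z$. Such a neighborhood is Zariski dense in $Z$. Thus $Z\subset\bigcup_i\tau\cdot T_i$, and $Z\subset\tau\cdot T_i\subset\Sigma$ for some $i$. Since $\tau\cdot T_i$ is irreducible and $Z$ is a component of $\Sigma$, we have $Z=\tau\cdot T_i$.
\smallskip

(2) A small disk around $0$ is covered by the finitely many analytic sets $\gamma^{-1}(Z)$, where $Z$ runs over the components of $\Sigma$. Hence $\gamma$ takes its values in a single component. This component contains $\tau=\gamma(0)$, so by (1) it equals $\tau\cdot T$ for a subtorus $T$. Then $\dot\alpha$ belongs to the Lie algebra of $T$, and $\tau+t\dot\alpha\in\tau\cdot T\subset\Sigma$ for all $t\in\CC$.
\end{proof}

\begin{remark}[Higher rank version]
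The rank of $L$ played no role in Proposition \ref{extension}. Given any local system $\mathbb V$ of finite rank on $X_0$, not necessarily semisimple, we may take for $(L,\nabla)$ the bundle attached to $\mathbb V\otimes\tau$ by Theorem \ref{deligne}, and read ``eigenvalues of the residues'' for ``residues''. The same proof then gives Theorem \ref{main} for the sets
\[
\{\tau\in\MB\mid\dim H^p(X_0,\mathbb V\otimes\tau)\geq k\}.
\]
\end{remark}

\end{document}
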